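# Selection of the faster disperser by demographic noise in competing logistic branching random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two logistic branching random walks on $\mathbb Z^d$ that compete for the same resource and differ only in their dispersal rates are studied. In the deterministic approximation the two types are neutral when the habitat is homogeneous, and the slower type wins when it is not. Kessler and Sander predicted that demographic noise favors the faster type, and that the two effects balance when the heterogeneity is of order $K^{-1/2}$, where $K$ is the carrying capacity of a site. This prediction is proved for large $K$, in every dimension and for every pair of dispersal rates. In a homogeneous habitat the faster type eliminates the slower one from a linearly growing region. In a periodic habitat with heterogeneity of order $K^{-1/2}$, an explicit selection function determines the winner whenever it has constant sign. Proofs use stochastic averaging of the local population sizes, an approximate conservation law, a corrected Lyapunov function for the rare type and a block construction.

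## 1. Introduction

A basic question in spatial ecology is whether natural selection favors fast or slow random dispersal. For reaction–diffusion models the answer is classical. Hastings [7] and Dockery, Hutson, Mischaikow and Pernarowski [4] showed that, of two otherwise identical competitors in a heterogeneous habitat, the slower one wins. In a homogeneous habitat neither has an advantage, and there is a line of equilibria.

Populations made of individuals appear to behave differently. Kessler and Sander [9] simulated a lattice model and found that the faster type can win. They argued that the boundary between the two outcomes lies where the carrying capacity is inversely proportional to the variance of the habitat. Waddell, Sander and Doering [14] and Lin, Kim and Doering [10] reached similar conclusions for patch models by approximate and asymptotic calculations. Pigolotti and Benzi [12, 13] obtained an effective advantage of the faster type in continuous space from simulations and a perturbation expansion. The effect is related to the avoidance of competition among relatives described by Hamilton and May [6]. To our knowledge, it has not been proved that the faster type excludes the slower one in these lattice models.

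We prove this for large carrying capacity $K$. Theorem 2.1 shows that on the time scale $K$ the frequency of a type follows an explicit differential equation. Its drift is the difference of a noise term, which favors the faster type, and a habitat term, which favors the slower one. Theorem 3.1 shows that when this drift has constant sign, the favored type takes over the infinite lattice for every fixed large $K$. Small values of $K$, and parameters for which the drift changes sign, are not treated.

Noise-induced drift along a manifold of equilibria is well understood in finite dimensions; see Katzenberger [8]. On a large lattice there is no spectral gap between the neutral direction and the other modes, and a drift of order $K^{-1}$ must be extracted from fluctuations of order at least $K^{-1/2}$. We use a function of the two local densities whose evolution is in divergence form, up to quadratic terms in fast variables. Those terms can be averaged in time, site by site. Extinction requires a separate argument, with errors proportional to the mass of the rare type. For this we use the perturbed test function method of Papanicolaou, Stroock and Varadhan [11]. The passage to the infinite lattice is a block construction in the sense of Bramson and Durrett [1]. The general plan of invasion followed by local extinction is that of Cox, Durrett and Perkins [2], and our percolation step uses an idea from Dirr et al. [3].

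Section 2 gives the model and the averaging theorem, and Section 3 the results on the infinite lattice. Auxiliary estimates are collected in Section 4. Sections 5 and 6 contain the proofs of the main results.

### 1.1. Notation

On $\mathbb Z^d$ or a discrete torus, let
$$\Delta f(x)=\frac1{2d}\sum_{y\sim x}(f(y)-f(x)),\qquad P_t=e^{t\Delta},\qquad \langle f,f'\rangle=\sum_xf(x)f'(x).$$
We write $\nabla$ for nearest neighbor differences, $\|\cdot\|$ for the supremum norm and $Q(x,r)$ for the cube with center $x$ and half-side $r$. Let $\lambda(k)=1-d^{-1}\sum_j\cos k_j$ be the symbol of $-\Delta$, and let $\nu$ be the law of $\lambda(k)$ for $k$ uniform on $[-\pi,\pi]^d$.

Constants $C,c$ do not depend on $K$, and $X\lesssim Y$ means $|X|\le CY$. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(K^{-A})$ for every $A$. All such bounds are uniform in the sites, times and profiles considered, so polynomially many of them can be imposed at once. Throughout,
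$$h=K^{-1/2}\log K,\qquad T=K^{3/4}.$$

## 2. Stochastic averaging under large carrying capacity

Let $\eta_i(t,x)$ be the number of individuals of type $i\in\{1,2\}$ at site $x$, and let $N=\eta_1+\eta_2$. Each individual of type $i$ at $x$

- gives birth at $x$ to an individual of its type at rate $b+m_K(x)$, where $m_K=K^{-1/2}m$;
- dies at rate $b-1+N(x)/K$;
- jumps to a uniformly chosen neighbor at rate $D_i$.

**Condition 2.1.** (i) $b\ge1$, $D_1,D_2>0$ and $D_1\ne D_2$. (ii) The function $m:\mathbb Z^d\to\mathbb R$ is periodic in each coordinate and has mean zero.

The homogeneous habitat is the case $m=0$. Write $m(x)=\sum_k\hat m_ke^{ik\cdot x}$, and let $\nu_m$ put mass $|\hat m_k|^2$ at $\lambda(k)$ for each $k$. For $p\in[0,1]$ set
$$\delta=D_1-D_2,\qquad S=D_1+D_2,\qquad a_p=D_2p+D_1(1-p),\qquad q_p=\frac{a_p}{D_1D_2}.$$
Define the selection function
$$\rho(p)=\int\Big(b-\frac{a_p\lambda}{1+S\lambda}\Big)\frac{\nu(d\lambda)}{\lambda+q_p}-\int\frac{\lambda}{(\lambda+q_p)^2}\,\nu_m(d\lambda)\tag{2.1}$$
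and the drift
$$g(p)=\frac{\delta}{D_1D_2}\,p(1-p)\rho(p).\tag{2.2}$$
Call a torus *admissible* if its side lies in $[K,K^6]$ and is a multiple of the periods of $m$. Let $u=(u_1,u_2)=\eta/K$.

**Theorem 2.1.** *Suppose Condition 2.1 holds. Let $\dot p=g(p)$ with $p(0)\in[0,1]$. Consider the process on an admissible torus, with $\|u(0)-(p(0),1-p(0))\|\le h$. Then for all $\tau_0,\varepsilon>0$, w.o.p.,*
$$\sup_{\tau\le\tau_0}\|u(K\tau)-(p(\tau),1-p(\tau))\|\le\varepsilon.$$

## 3. Asymptotic behavior on the infinite lattice

We now fix $K$ and let time tend to infinity on $\mathbb Z^d$. Say that a type *takes over* if it never dies out and, for some $v>0$, the other type is absent from $Q(0,vt)$ at all sufficiently large times $t$.

**Condition 3.1.** $\delta\rho(p)>0$ for all $p\in[0,1]$.

**Theorem 3.1.** *Suppose Conditions 2.1 and 3.1 hold, and let $d\ge1$ and $B\ge1$. There is $K_0$ such that the following holds for all $K\ge K_0$ and all initial configurations with $N\le BK$. If type 1 is initially present, it takes over with positive probability. If there are infinitely many individuals of type 1, it takes over almost surely.*

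Either type may be labeled 1. Let $\rho_0$ and $\rho_1$ be the first and second integrals in (2.1). Then $\rho_0>0$ on $[0,1]$, because $a_p<S$ and $b\ge1$. Also $\rho_1>0$ unless $m=0$, and $\rho_1$ is quadratic in $m$. Hence the following is immediate.

**Corollary 3.1.** *Suppose Condition 2.1 holds. For large $K$, in the sense of Theorem 3.1:*

*(i) If $m=0$, the faster type takes over.*

*(ii) If $m\neq0$ and the birth rate is $b+\gamma K^{-1/2}m(x)$ with $\gamma$ fixed, the faster type takes over when $\gamma^2<\min_{[0,1]}\rho_0/\rho_1$. The slower type takes over when $\gamma^2>\max_{[0,1]}\rho_0/\rho_1$.*

The two thresholds in (ii) have the same limit when $D_1$ and $D_2$ approach a common positive value.

## 4. Auxiliary results

Attach to each site and each kind of transition an independent unit rate Poisson process of marks $(t,z)\in\mathbb R_+^2$. The transition occurs at time $t$ if $z$ is at most its current rate. This couples all initial states, and it couples a torus with $\mathbb Z^d$. The process on $\mathbb Z^d$ is the usual limit of finite systems. The limit exists by the proofs of Lemmas 4.1 and 4.2, since occupation numbers in $Q(0,r)$ on a bounded time interval are $O(\log r)$.

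Write $\eta\succeq\eta'$ if $\eta_1\ge\eta_1'$ and $\eta_2\le\eta_2'$. Set $n=u_1+u_2$ and $s=n-1$. Then
$$du_i=[D_i\Delta u_i+u_i(m_K-s)]\,dt+dM_i.\tag{4.1}$$
Here $M_1,M_2$ are orthogonal martingales. The predictable quadratic variation of $\langle\varphi,M_i\rangle$ grows at rate
$$\frac1K\sum_xu_i(x)\Big[(2b+m_K+s)(x)\,\varphi(x)^2+\frac{D_i}{2d}\sum_{y\sim x}(\varphi(y)-\varphi(x))^2\Big].\tag{4.2}$$

We use the continuous time form of Freedman's inequality [5]. A martingale started at zero, with jumps at most $c$ and predictable variation at most $V$, exceeds $z$ in absolute value with probability at most $2\exp(-z^2/(2V+2cz))$.

Suppose that, on an admissible torus, $M_i$ is stopped when $\|n\|$ exceeds a constant. Let $\varphi_r$ be deterministic and Lipschitz in $r$, with $\|\varphi_r\|\lesssim A$ and $\int_0^{t_0}\|\varphi_r\|_2^2\,dr\lesssim A^2$, where $A\ge K^{-1}$ and $t_0\le K^5$. Then w.o.p.
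$$\sup_{t\le t_0}\Big|\int_0^t\langle\varphi_{t-r},dM_i(r)\rangle\Big|\le Ah.\tag{4.3}$$
To see this, apply Freedman's inequality with the $t$ in $\varphi_{t-r}$ restricted to a polynomially fine grid. The interpolation error is negligible, since the total variation of $M_i$ is w.o.p. polynomially bounded.

We also use the standard bounds for the kernel of $P_t$:
$$\sum_y(1+|y|)^j|\nabla^kP_t(y)|\lesssim(1+t)^{(j-k)/2},\qquad j\le1,\ k\le2.\tag{4.4}$$
In addition, $\|P_t(\cdot)\|_2^2\lesssim(1+t)^{-1/2}$ for $t\le K^2$.

**Lemma 4.1.** *On $\mathbb Z^d$, suppose $N(0,\cdot)\le(B+1)K$. Then $EN(t,x)\lesssim K$. There is a constant $M_*\ge1$ such that, for distinct pairs $(x_j,t_j)\in\mathbb Z^d\times\mathbb N_0$, $j\le J$,*
$$P\Big(\sup_{[t_j,t_j+1]}N(\cdot,x_j)>M_*K\text{ for all }j\le J\Big)\le e^{-KJ}.$$

**Lemma 4.2.** *The coupling preserves $\succeq$. Moreover, let two processes use the same marks in $Q=Q(x,r+r')$, where $r'\ge K$ and $r+r'\le K^6$. Suppose $\eta\succeq\eta'$ on $Q$ initially. Stop both when either has $n>C_1$ somewhere in $Q$. Then the order fails on $Q(x,r)$ before time $cr'$ with probability at most $e^{-r'/4}$, where $c>0$ depends on the constant $C_1$.*

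**Lemma 4.3.** *On an admissible torus with $\|n(0)\|\lesssim1$, w.o.p., for $i=1,2$ and all $t\le K^5$,*
$$\|u_i(t)\|\le1+e^{-t}(\|u_i(0)\|-1)^++3h/2.$$

Let $u^p=(p,1-p)$. Let $G^p_t$ be the semigroup of the linearized system
$$\dot z_i=D_i\Delta z_i-u^p_i(z_1+z_2).$$
Its fast variables are $\mathcal Oz=(z_1+z_2,\Delta z_1,\Delta z_2)$. Put $H^p_t=\mathcal OG^p_t$.

**Lemma 4.4.** *Uniformly in $p\in[0,1]$,*
$$\sum_y(1+|y|)^j|H_t^p(y)|\lesssim(1+t)^{j/2-1},\qquad j=0,1,$$
*and $\|G_t^p(u^pm)\|\lesssim e^{-ct}$.*

A *profile* is a function $f$ from an admissible torus to $[0,1]$ with $\|\nabla f\|\lesssim K^{-1/2}$ and $\|\Delta f\|\lesssim K^{-1}$. Given a profile and $\vartheta>0$, let $\zeta=u-(f,1-f)$, and let $\sigma$ be the first time that $\|\zeta\|>\vartheta$. With $p=f(x)$, define
$$Y(t,x)=\int_0^{t\wedge\sigma}[H^p_{t-r}\,dM(r)](x),\qquad \bar y(x)=\int_0^\infty[H_r^p(u^pm)](x)\,dr.$$

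**Lemma 4.5.** *Suppose $\|\zeta(0)\|\le3h$, $t_0\le K^2$, $\vartheta\ge K^{-1/8}$ and*
$$\omega:=\vartheta\log K+\|\nabla f\|\sqrt{t_0}\to0.$$
*Then w.o.p., for $t\le t_0\wedge\sigma$, we have $\|Y\|\le h$, $\|\mathcal O\zeta\|\lesssim h$ and*
$$\|\mathcal O\zeta-Y-K^{-1/2}\bar y\|\lesssim h\big(\omega+(1+t)^{-1}\big).\tag{4.5}$$

### 4.1. Proofs of auxiliary results

*Proof of Lemma 4.1.* Let $\sigma_j$ be the first time in $[t_j,t_j+1]$ at which $N(\cdot,x_j)>M_*K$, or $t_j+1$ if there is none. Put $\alpha_j(t)=\min(t-t_j+1,1)$ on $[t_j-1,\sigma_j)$ and $\alpha_j=0$ elsewhere. Let
$$\theta_t(x)=\theta_*\sum_j\alpha_j(t)^2e^{-|x-x_j|},$$
with a constant $\theta_*>0$ so small that $\theta_t\le1$. Between the times $\sigma_j$, the drift of $\exp\langle\theta_t,N\rangle$, divided by its value, is at most
$$\theta_*\sum_j\sum_xe^{-|x-x_j|}\Big(C\alpha_jN(x)-\frac{\alpha_j^2N(x)^2}{2K}\Big)\le CK\,\#\{j:\alpha_j>0\}.$$
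The initial exponent is at most $CKJ$, and each exceedance lowers the exponent by at least $\theta_*M_*K$. So the number $X$ of exceedances satisfies $Ee^{\theta_*M_*KX}\le e^{CKJ}$. Now choose $M_*$ large. The same computation with one deterministic weight, together with Jensen's inequality, bounds the mean. ∎

*Proof of Lemma 4.2.* Let $\mathsf d=(\eta_1'-\eta_1)^++(\eta_2-\eta_2')^+$. Births and jumps increase $\mathsf d(y)$ at rate at most $C\sum_{|z-y|\le1}\mathsf d(z)$.

A death increases $(\eta_1'-\eta_1)^+(y)$ only if $\eta_1(y)\le\eta_1'(y)$ and the death occurs in $\eta$ alone. Its rate is then at most $K^{-1}\eta_1(y)(\eta_2-\eta_2')^+(y)$. Type 2 is symmetric. In particular, $\mathsf d\equiv0$ is preserved.

Let $w(y)=e^{-\operatorname{dist}(y,Q(x,r))}$. The inflow from the boundary of $Q$ has total weighted rate at most $K^Ce^{-r'}$. Hence the stopped process
$$Z_t=e^{-Ct}\Big(1+e^{r'/2}\sum_{y\in\operatorname{int}Q}w(y)\mathsf d_t(y)\Big)\tag{4.6}$$
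is a supermartingale with $Z_0=1$. A violation on $Q(x,r)$ before time $r'/(4C)$ gives $Z\ge e^{r'/4}$. ∎

*Proof of Lemma 4.3.* With $\beta=1+\|m_K\|$, we have
$$u_i(m_K-s)\le u_i(\beta-u_i)\le\beta(\beta-u_i).$$
Apply Duhamel's formula to $u_i-\beta$ with the positive semigroup $e^{-\beta t}P_{D_it}$, and use (4.3) with $A=1$. This gives the bound until $\|n\|$ exceeds $2\|n(0)\|+3$. The bound itself shows that this does not happen. ∎

*Proof of Lemma 4.4.* Let $\iota$ be a Markov chain on $\{1,2\}$ that is resampled at rate one from the law $(1-p,p)$. Let $\Lambda_t=\int_0^tD_{\iota_r}dr$. In the variables $w=(z_1,-z_2)$, the linearized system has the solution
$$w_i(t)=E_i[P_{\Lambda_t}w_{\iota_t}(0)].$$
Since $\Lambda_t$ is comparable to $t$, the bounds for $\Delta z_i$ follow from (4.4). The last assertion holds because $P_tm$ decays exponentially.

For $z_1+z_2=w_1-w_2$, couple the two initial states at the first resampling time $\tau$. The event $\tau>t$ has probability $e^{-t}$. Otherwise the final states agree and the clocks differ by $|\delta|\tau$. Now use $\partial_rP_r=\Delta P_r$ and (4.4). ∎

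*Proof of Lemma 4.5.* Fix $x$ and let $p=f(x)$. By (4.1), $\zeta$ solves the linearized system with noise $dM$ and forcing
$$u^pm_K+(u-u^p)(m_K-s)+O(K^{-1}).$$
Up to $\sigma$ we have $|u(y)-u^p|\lesssim\vartheta+\|\nabla f\||y-x|$. Let $s_*$ be the supremum of $\|s\|$ on $[0,t_0\wedge\sigma]$. By Duhamel's formula and Lemma 4.4, the left side of (4.5) is at most a constant times
$$h(1+t)^{-1}+\omega(s_*+K^{-1/2}).$$
By (4.3), $\|Y\|\le h$ w.o.p. Since $s$ is the first component of $\mathcal O\zeta$ and $\omega\to0$, it follows that $s_*\lesssim h$. The assertions follow. ∎

## 5. Proof of Theorem 2.1

The main step describes the process over a time interval of length $T$.

**Proposition 5.1.** *Let $f$ be a profile and suppose $\|u(0)-(f,1-f)\|\le3h$. Then w.o.p. $\sup_{t\le T}\|s(t)\|\lesssim h$, $\|s(T)\|\le2h$, and for all $x$ and $t\le T$,*
$$\Big|u_1(t,x)-P_{a_{f(x)}t}f(x)-\frac tKg(f(x))\Big|\le K^{-3/10}.\tag{5.1}$$

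*Proof.* Apply Lemma 4.5 with $t_0=T$ and $\vartheta=K^{-1/8}$, so that $\omega\lesssim K^{-1/8}\log K$. We work up to $T\wedge\sigma$. From $\zeta=P_t\zeta-\int_0^tP_r\Delta\zeta\,dr$ and (4.4), optimizing over $t$, we get
$$\|\nabla u\|\lesssim(\vartheta h)^{1/2}.\tag{5.2}$$

*Step 1: an approximate conservation law.* Define
$$q=\frac{u_1}{D_1}+\frac{u_2}{D_2},\qquad\psi=n-\log q.$$
Note that $D_1u_1+D_2u_2=Sn-D_1D_2q$. By (4.1), the drifts of $n$ and $q$ are
$$\Delta(Sn-D_1D_2q)+n(m_K-s)\qquad\text{and}\qquad\Delta s+q(m_K-s).$$
Let $V(x)/K$ be the rate of the predictable variation of $q(x)$. Jumps are $O(1/K)$ and occur at rate $O(K)$ per site. Therefore
$$d\psi=\Big[\Delta(Sn-D_1D_2q)-\frac{\Delta s}q+s(m_K-s)+\frac V{2Kq^2}+O(K^{-2})\Big]dt+dM^\psi.$$
The martingale $M^\psi$ also satisfies (4.3).

Put $J(x,y)=(q(x)^{-1}-q(y)^{-1})(s(x)+s(y))$ and $\operatorname{div}J(x)=(2d)^{-1}\sum_{y\sim x}J(x,y)$. Then $J$ is antisymmetric, and
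$$q^{-1}\Delta s=\Delta(s/q)+s\Delta(q^{-1})+\operatorname{div}J.$$
Also $\Delta(q^{-1})=-q^{-2}\Delta q+O(\|\nabla q\|^2)$. Using (5.2), we obtain
$$d\psi=\big[\Delta(Sn-D_1D_2q-s/q)-\operatorname{div}J+\mathcal S+O(\vartheta h^2)\big]dt+dM^\psi,\tag{5.3}$$
where $\|J\|\lesssim h(\vartheta h)^{1/2}$ and
$$\mathcal S=s(m_K-s)+\frac{s\Delta q}{q^2}+\frac V{2Kq^2}.$$

*Step 2: the mean of $\mathcal S$ in the linearized system.* Fix $p$, and put $\varsigma=p(1-p)\delta^2/(D_1D_2)^2$. Then
$$\sum_i\frac{u^p_i}{D_i^2}=q_p^2+\varsigma,\qquad(S-a_p)q_p=1+D_1D_2\varsigma.\tag{5.4}$$
Rescale fluctuations by $K^{1/2}$. In a Fourier mode with symbol $\lambda>0$, the linearized drifts of $\hat q$ and $\hat s$ are
$$-(\lambda+q_p)\hat s+q_p\hat m\qquad\text{and}\qquad-(1+S\lambda)\hat s+\lambda D_1D_2\hat q+\hat m.\tag{5.5}$$
By (4.2), their noise intensities are
$$N_q=2\big(b(q_p^2+\varsigma)+\lambda q_p\big),\qquad N_s=2\big(b+(S-a_p)\lambda\big).$$
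The stationary covariances therefore satisfy
$$\Sigma_{sq}=\frac{N_q}{2(\lambda+q_p)},\qquad\Sigma_{ss}=\frac{N_s/2+\lambda D_1D_2\Sigma_{sq}}{1+S\lambda}.$$
By (5.4), the contribution of the noise in this mode to $K\mathcal S$ is
$$-\Sigma_{ss}-\frac{\lambda\Sigma_{sq}}{q_p^2}+\frac{N_q}{2q_p^2}=\frac{\Sigma_{sq}}{q_p}-\Sigma_{ss}=\frac\varsigma{q_p}\,\frac1{\lambda+q_p}\Big(b-\frac{a_p\lambda}{1+S\lambda}\Big).\tag{5.6}$$
The stationary means in (5.5) are
$$\hat s=\frac{q_p\hat m}{\lambda+q_p},\qquad\hat q=\frac{(Sq_p-1)\hat m}{D_1D_2(\lambda+q_p)}.$$
Their contribution to the spatial mean of $K\mathcal S$ is
$$-\frac\varsigma{q_p}\,\frac{\lambda|\hat m|^2}{(\lambda+q_p)^2}.$$
Thus the stationary value $\kappa(x,p)$ of $K\mathcal S(x)$ is periodic in $x$ and Lipschitz in $p$. Its spatial mean is
$$\bar\kappa(p)=\frac{\varsigma}{q_p}\rho(p)=\frac{\delta}{a_p}g(p).\tag{5.7}$$
On the torus, the integral of (5.6) against $\nu$ is replaced by a Riemann sum. This, together with the zero mode, causes an error $O(1/K)$.

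*Step 3: averaging.* We claim that w.o.p., for all $x$ and $t\le T\wedge\sigma$,
$$I(t,x):=\int_0^t\big(\mathcal S(r,x)-K^{-1}\kappa(x,f(x))\big)dr=O(K^{-1/3}).\tag{5.8}$$
Let $\ell=K^{1/4}$. Let $Y^\ell(r)$ be the part of $Y(r,x)$ that comes from the noise in $(r-\ell,r]$. By Lemma 4.4 and (4.3), $Y-Y^\ell=O(hK^{-1/8})$.

Use (4.5), and freeze the coefficients of $\mathcal S$ at $p=f(x)$. This replaces $\mathcal S(r,x)$ by a quadratic polynomial in $Y^\ell(r)$. Its coefficients of degrees $2,1,0$ are of orders $1,K^{-1/2},K^{-1}$. The integrated error is $O(K^{-3/8}\log^3K)$, including the contribution of $r\le\ell$.

Let $A(r)$ be the constant term of this polynomial plus its quadratic part evaluated on the predictable covariation matrix of $Y^\ell(r)$. By (4.2) and Lemma 4.4, for $\ell\le r\le\sigma$,
$$A(r)=K^{-1}\kappa(x,f(x))+O(K^{-9/8}).$$
Let $X(r)$ be the polynomial minus $A(r)$. Since the noise is stopped at $\sigma$, it is defined for all $r\in[\ell,T]$ and satisfies
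$$E[X(r)\mid\mathcal F_{r-\ell}]=0,\qquad\|X(r)\|_{L^k}\le C_k/K\quad\text{for every }k.$$
So the variables $X(r+j\ell)$, $j\ge0$, are martingale differences. Burkholder's and Minkowski's inequalities give
$$\Big\|\sup_{t\le T}\Big|\int_\ell^tX(r)\,dr\Big|\Big\|_{L^k}\le C_k\frac{\sqrt{T\ell}}K=C_kK^{-1/2}.$$
Since $k$ is arbitrary, (5.8) follows.

*Step 4: Duhamel's formula.* Let $\chi=\psi-1+\log q_f$, so that $q=q_fe^{s-\chi}$. Fix $x$, and put $p=f(x)$ and $a=a_p$. Then
$$\Delta(Sn-D_1D_2q-s/q)=a\Delta\chi+\delta\Delta f+\Delta\Xi,$$
where
$$|\Xi(y)|\lesssim h+(\vartheta+K^{-1/2}|y-x|)\,|\chi(y)|.$$
Solve (5.3) with the semigroup $P_{at}$, and let $\chi_*$ be the supremum of $\|\chi\|$ on $[0,T\wedge\sigma]$. By (4.3) and (4.4), the error terms at $x$ are bounded, up to constants, as follows.

| Source | Bound |
|---|---|
| $\chi(0)$ and $\Delta\Xi$ | $h\log K+\chi_*K^{-1/8}\log K$ |
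| $\operatorname{div}J$ | $T^{1/2}h(\vartheta h)^{1/2}\le K^{-2/5}$ |
| $O(\vartheta h^2)$ | $K^{-3/8}\log^2K$ |
| $M^\psi$ | $T^{1/4}h=K^{-5/16}\log K$ |
| $dI$, after integration by parts in time | $K^{-1/3}\log K$ |
| replacing $\kappa(y,f(y))$ by $\bar\kappa(p)$ | $K^{-3/8}$ |

The last line uses the Lipschitz bound on $f$ and the exponential decay of $P_t$ on periodic functions of mean zero.

The main terms are $O(K^{-1/4})$. Hence $\chi_*\lesssim K^{-1/4}$, and
$$\chi(t,x)=\frac\delta a\big(P_{at}f(x)-f(x)\big)+\frac tK\bar\kappa(p)+o(K^{-3/10}).$$
Since $\delta u_1=D_1n-D_1D_2q$, we have $u_1-f=(a_f/\delta)\chi+O(h+\chi^2)$. Thus $\|\zeta\|\lesssim K^{-1/4}$ up to $T\wedge\sigma$, which forces $\sigma>T$. Now (5.7) gives (5.1). The bounds on $s$ follow from Lemma 4.5. ∎

For $f$ with values in $[0,1]$, let $\xi[f]$ be the configuration with
$$\eta_1=\lfloor Kf\rfloor,\qquad N=\lfloor K(1+2h)\rfloor.$$
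Proposition 5.1 and monotonicity give the following rule. If $f$ is a profile and $\eta(0)\succeq\xi[f]$, then w.o.p.
$$\eta(T)\succeq\xi[f']\quad\text{whenever}\quad0\le f'\le\big(P_{a_fT}f+K^{-1/4}g(f)-K^{-3/10}\big)^+\wedge1.\tag{5.9}$$
The rule can be iterated polynomially many times.

*Proof of Theorem 2.1.* Start with the constant profile $(p(0)-h)^+$ and iterate (5.9). This is an Euler scheme for $\dot p=g(p)$, with step $K^{-1/4}$ and accumulated error $O(K^{-1/20})$. Using (5.1) between steps, we obtain $u_1\ge p-\varepsilon$ and $u_2\le1-p+\varepsilon$. Exchanging the labels replaces $g(p)$ by $-g(1-p)$ and gives the reverse bounds. ∎

## 6. Proof of Theorem 3.1

Conditions 2.1 and 3.1 are assumed throughout this section. Thus $g(p)\ge cp(1-p)$. Call a set *clean* if $\eta_2=0$ and $\eta_1\ge\lfloor K/2\rfloor$ on it.

### 6.1. Extinction on a torus

**Proposition 6.1.** *Started from $\xi[1/2]$, an admissible torus is w.o.p. clean at time $K^2$.*

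*Proof.* Let $p_*=1-K^{-1/40}$. For constant profiles in $[1/2,p_*]$, the gain in (5.9) is at least $cK^{-11/40}$. So the process dominates $\xi[p_*]$ w.o.p. at a deterministic time less than $K^{3/2}$. By monotonicity we may restart it from $\xi[p_*]$.

Repeated use of (5.9) and Proposition 5.1, together with Lemma 4.3, gives $\|u-u^{p_*}\|\le2K^{-1/40}$ for a further time $K^2$. Lemma 4.5, with $f\equiv p_*$, then bounds $s$. Writing $v=u_2$, we have w.o.p. throughout this period
$$\|v\|\lesssim K^{-1/40},\qquad\|s\|\lesssim h.\tag{6.1}$$
We construct a Lyapunov function on the set where (6.1) holds.

Define
$$\bar s=(1-D_1\Delta)^{-1}m_K,\qquad w=m_K-\bar s=-D_1\Delta\bar s,\qquad e=s-\bar s.$$
By (4.1), the drifts of $v$ and $e$ are
$$D_2\Delta v+v(w-e)\qquad\text{and}\qquad(D_1\Delta-1)e-\delta\Delta v+(\bar s+e)(w-e).\tag{6.2}$$
Put $\mathcal R=(1-S\Delta)^{-1}$ and $\phi=(D_1/D_2)\bar s$. For a small constant $\varepsilon>0$, put $\alpha=\delta/(2D_2)-\varepsilon$ and
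$$W_0=\langle v,1+\phi-\mathcal Re\rangle-\alpha\langle v,\mathcal Rv\rangle.$$
Let $|v|=\langle v,1\rangle$ and $\mathcal E=\langle v,-\Delta v\rangle$. Call a term *negligible* if it is $o(1)(|v|/K+\mathcal E)$, uniformly under (6.1). Since $\|v\|_2^2\lesssim K^{-1/40}|v|$, the following are negligible:
$$h^3|v|,\qquad h^2\|v\|_2^2,\qquad h\|v\|_2\,\mathcal E^{1/2},\qquad\|v\|\,\mathcal E.\tag{6.3}$$

Let $\mathcal L$ be the generator. In $\mathcal LW_0$, the terms $\langle v,w\rangle$ and $\langle v,e\rangle$ cancel by the choice of $\phi$ and $\mathcal R$. Up to negligible terms, (4.2) and (6.2) give
$$\begin{aligned}\mathcal LW_0={}&2\varepsilon D_2\langle v,\mathcal R\Delta v\rangle+\big\langle v,(w-e)(\phi-\mathcal Re)-\mathcal R[(\bar s+e)(w-e)]\big\rangle\\&-2\alpha\langle v(w-e),\mathcal Rv\rangle-(1+\alpha)\frac{|v|}K\int\frac{2(b+D_2\lambda)}{1+S\lambda}\,\nu(d\lambda).\end{aligned}\tag{6.4}$$
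The first term is at most $-c\varepsilon\mathcal E$. Since $w=-D_1\Delta\bar s$, summation by parts shows that $\langle vw,\mathcal Rv\rangle$ is negligible. We now replace the other fluctuating terms by their averages.

*The periodic term.* The function $w\phi-\mathcal R(\bar sw)$ is periodic and $O(1/K)$. Its mean is
$$\frac1K\,\frac\delta{D_2}\int\frac{D_1\lambda}{(1+D_1\lambda)^2}\,\nu_m(d\lambda).\tag{6.5}$$
Its deviation from the mean equals $-D_2\Delta\phi'$ for a periodic function $\phi'=O(1/K)$. Adding $\langle v,\phi'\rangle$ to $W_0$ removes this deviation with negligible error.

*The terms containing $e$.* Each has the form $\mathcal T(v,z,e)$ with $z\in\{v,e,w,\phi,\bar s\}$, where
$$\mathcal T(f_1,f_2,f_3)=\sum_{x,y,y'}k(y,y')f_1(x)f_2(x+y)f_3(x+y'),\qquad\sum|k|\lesssim1.$$
Set $v^{[t]}=P_{D_2t}v$ and $e^{[t]}=e^{-t}P_{D_1t}e$. For the periodic functions set $z^{[t]}=z$. Add to $W_0$ the corrector
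$$\widetilde{\mathcal T}=\int_0^\infty\mathcal T(v^{[t]},z^{[t]},e^{[t]})\,dt.$$
Because of the factor $e^{-t}$, this is again a trilinear form with summable kernel. We examine the three kinds of contributions to $\mathcal L\widetilde{\mathcal T}$.

- The parts $D_2\Delta v$ and $(D_1\Delta-1)e$ of (6.2) contribute exactly $-\mathcal T(v,z,e)$.
- The other parts of (6.2) give terms bounded by those in (6.3). This follows from Hölder's inequality, except for the term with arguments $(v,v,\Delta v)$. One summation by parts bounds that term by $C\|v\|\mathcal E$.
- The Itô terms that involve a jump of $v$ are $o(|v|/K)$. The only other Itô term occurs when $z=e$ and comes from the covariation of $e$ with itself. Since $u=(1,0)+o(1)$, it equals, up to $o(|v|/K)$, the mean of $\mathcal T(v,e,e)$ when $e$ is a centered stationary field with spectral density $(b+D_1\lambda)/(K(1+D_1\lambda))$.

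The part of (6.4) that is quadratic in $e$ is $\langle v,e\mathcal Re+\mathcal R(e^2)\rangle$. Let $W$ be $W_0$ plus all the correctors. Then $W=(1+o(1))|v|$ and, up to negligible terms,
$$\mathcal LW\le-c\varepsilon\mathcal E+(\Gamma+C\varepsilon)\frac{|v|}K.$$
Here $\Gamma$ is $K$ times the quantity (6.5), plus
$$\int\frac1{1+S\lambda}\Big[\frac{(2+S\lambda)(b+D_1\lambda)}{1+D_1\lambda}-\frac S{D_2}(b+D_2\lambda)\Big]\nu(d\lambda).$$
The bracket equals
$$-\frac{\delta}{D_2}\,\frac{b(1+S\lambda)-D_2\lambda}{1+D_1\lambda}.$$
Since $a_1=D_2$ and $q_1=1/D_1$, it follows that $\Gamma=-\delta\rho(1)/(D_1D_2)<0$.

Taking $\varepsilon$ small and then $K$ large, we obtain $\mathcal LW\le-cW/K$. If type 2 is present, then $W\ge1/(2K)$. Hence the probability that (6.1) holds and type 2 survives for time $K^2/2$ is at most $K^Ce^{-cK}$. Finally, (6.1) implies $u_1\ge1/2$. ∎

### 6.2. Growth of a clean cube

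Take an admissible torus with side between $3K^5$ and $4K^5$. Let $\xi_*$ equal $(\lfloor K/2\rfloor,0)$ on $Q(0,K^3)$ and $(0,\lceil M_*K\rceil)$ elsewhere. Put
$$J_0=\lceil3dK^3\rceil,\qquad T_1=(J_0+1)T+K^2\le K^4.$$

**Proposition 6.2.** *Started from $\xi_*$, w.o.p. $\|n\|\le2M_*+3$ on $[0,T_1]$, and $Q(0,2K^3)$ is clean at time $T_1$.*

*Proof.* Lemma 4.3 gives the first assertion. It also supplies the bounds needed to apply Lemma 4.2 below.

Let $\varphi$ be nondecreasing and smooth on $(0,\infty)$, with $\varphi=0$ on $(-\infty,0]$, $\varphi(y)=y^2/8$ on $[0,1]$ and $\varphi=1/2$ on $[2,\infty)$. For $K\le R\le K+J_0$ and a small constant $\varepsilon$, define the profile
$$f_R(x)=\varphi(y(x)),\qquad y(x)=\varepsilon K^{-1/2}(R-|x|).$$

First compare the process with the one started from $\xi[1/2]$. By (5.9) and Lemma 4.2, $\eta(T)\succeq\xi[1/2]$ on $Q(0,K)$. By Lemma 4.3, $u_2(T)\le1+2h$ everywhere. Hence $\eta(T)\succeq\xi[f_K]$ w.o.p.

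Next we show that, for $|x|\le R+1$ and $a=a_{f_R(x)}$,
$$P_{aT}f_R(x)-f_R(x)+K^{-1/4}g(f_R(x))\ge cK^{-1/4}.\tag{6.6}$$
If $y(x)\ge1/2$, then $g(f_R(x))$ is bounded below independently of $\varepsilon$, while $\|\Delta f_R\|\le C\varepsilon^2/K$. This gives (6.6) for small $\varepsilon$, which we now fix.

Suppose $y(x)<1/2$. On $\{y<0.9\}$ we have
$$K\Delta f_R\ge c\varepsilon^21_{\{|\cdot|\le R-2\}}-o(1).$$
A walk from $x$ with jump rate $a$ leaves this set before time $T$ with probability $o(1)$. By the central limit theorem, at each time in $[T/2,T]$ it lies in the ball of radius $R-2$ with probability at least $1/3$. Since
$$P_{aT}f_R-f_R=a\int_0^TP_{ar}\Delta f_R\,dr$$
and $g\ge0$, (6.6) follows.

The difference $f_{R+1}-f_R$ is $O(K^{-1/2})$, and $f_{R+1}$ vanishes for $|x|\ge R+1$. So (5.9) applies with $f=f_R$ and $f'=f_{R+1}$. After $J_0$ such steps the process dominates $\xi[1/2]$ on $Q(0,3K^3)$. Proposition 6.1 and Lemma 4.2 complete the proof. ∎

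### 6.3. The block construction

Return to $\mathbb Z^d$, with $N(0,\cdot)\le(B+1)K$. For $t\in T_1\mathbb N_0$, let $E(x,t)$ be the event that $Q(x,K^3)$ is clean at time $t$ but $Q(x,2K^3)$ is not clean at time $t+T_1$. Call two pairs $(x,t)$ *separated* if their sites differ by more than $5K^5$ in some coordinate, or their times differ by at least $2T_1$.

**Lemma 6.1.** *There is $\varepsilon_K$, smaller than every power of $1/K$ for large $K$, such that $J$ pairwise separated events $E(x_j,t_j)$ all occur with probability at most $\varepsilon_K^J$.*

*Proof.* At time $t$, start the torus process of Proposition 6.2 around $x$, using the same marks. If $E(x,t)$ occurs, then one of the following holds.

(a) $N>M_*K$ somewhere in $Q(x,K^5)\times[t,t+T_1]$.

(b) The conclusion of Proposition 6.2 fails for the torus process.

(c) Neither (a) nor (b) holds, and the two processes are ordered on $Q(x,K^5)$ at time $t$ but not on $Q(x,2K^3)$ at time $t+T_1$.

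Each kind of failure satisfies a product bound over separated pairs. For (a), use Lemma 4.1 and a union bound. For (b), the events are independent. For (c), the supermartingales (4.6) belonging to separated pairs have no common jumps, so their product is a supermartingale. Here each factor is held constant outside its time interval, and is identically one if the initial ordering fails.

At least $J/3$ of the failures are of the same kind, and the lemma follows. ∎

Let $L=\lceil K^6\rceil$, $\Theta=2LT_1$ and $B_z=Lz+[0,L)^d$. For $k\ge1$, call $(z,k)$ *bad* if some $E(x,t)$ occurs with $x\in Q(Lz,3L)$ and $(k-1)\Theta\le t<k\Theta$. Points with $k\le0$ are not bad.

In the absence of the events $E$, a clean cube grows by at least one site in each direction during each period $T_1$. So if $(z,k)$ is not bad and $B_{z'}$ is clean at time $(k-1)\Theta$ for some $|z'-z|\le1$, then $B_z$ is clean at time $k\Theta$.

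Any $U$ points of $\mathbb Z^{d+1}$ include $U/C$ points at mutual sup-distance at least 10. By Lemma 6.1 and a union bound,
$$P(U\text{ given points are bad})\le\bar\varepsilon^{\,U},\tag{6.7}$$
where $\bar\varepsilon$ is again smaller than every power of $1/K$.

A *witness of size* $U\ge1$ for a point of $\mathbb Z^{d+1}$ is a path from that point which has at most $4U$ steps, each of sup-norm at most one, and visits at least $U$ distinct bad points. By (6.7), the origin has no witness with probability at least $1/2$ when $K$ is large. The next argument adapts the construction of open Lipschitz surfaces in [3].

**Lemma 6.2.** *Suppose $B_0$ is initially clean, $k\ge1$ and $|z|_1\le k/2$. If neither $(0,0)$ nor $(z,k)$ has a witness, then $B_z$ is clean at time $k\Theta$.*

*Proof.* Take an injective nearest neighbor path $\pi:\mathbb Z\to\mathbb Z^d$ with $\pi(0)=0$ and $\pi(|z|_1)=z$. Put $l(i)=\lfloor i|z|_1/k\rfloor$. Consider chains in $\mathbb Z\times\{0,\dots,k\}$ that start at some $(l(i),i)$ and use two kinds of steps:

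- $(j,i)\to(j+1,i)$, allowed when $(\pi(j),i)$ is bad;
- $(j,i)\to(j-1,i\pm1)$, always allowed.

Let $F(i)\ge l(i)$ be the supremum of the reachable $j$ at level $i$.

Suppose a chain without repeated points ends at $(l(i)+r,i)$, with $i\in\{0,k\}$ and $r\ge1$. Let it have $U$ steps of the first kind and $U'$ of the second. Then
$$U-U'\ge r-(U'+1)/2,$$
so $U'\le2U$ and $1\le r\le U$. Join $(l(i),i)$ to the end of the chain and follow the chain backward. Under $\pi$ this gives a witness for $(0,0)$ or $(z,k)$, contrary to assumption.

Therefore $F(0)=0$ and $F(k)=|z|_1$. By construction, $|F(i+1)-F(i)|\le1$ and $(\pi(F(i)),i)$ is not bad. Cleanliness propagates along these points. ∎

**Lemma 6.3.** *If $B_0$ is initially clean and $K$ is large, then type 1 takes over almost surely on the event that the origin has no witness.*

*Proof.* Fix sites $z_{k-j},\dots,z_k$, and suppose each $(z_i,i)$ has a witness, of size $U_i$ say. By the Vitali covering lemma, some disjoint subfamily of the intervals $[i-4U_i,i+4U_i]$ has $\sum U_i\ge j/24$. The corresponding witnesses are disjoint. Summing (6.7) over the subfamily, the sizes and the paths gives
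$$P\big(\text{all }(z_i,i)\text{ have witnesses}\big)\le2^{j+1}\bar\varepsilon^{\,j/48}.\tag{6.8}$$
Take $z_i=0$ and $j=\lfloor k/2\rfloor$. By Lemma 6.2 and the Borel–Cantelli lemma, on the stated event $B_0$ is clean at arbitrarily large times. So type 1 survives.

Let $A_k$ be the event that the origin has no witness and a type 2 individual lies in $Q(0,kL/(8d))$ at some time in $[k\Theta,(k+1)\Theta]$. Follow its ancestral line back to time $(k-j)\Theta$, where $j=\lfloor c_Kk\rfloor$ and $0<c_K\le1/4$.

Ignoring deaths, descendants are dominated by a pure birth branching random walk. Such a process has mean size at most $e^{Ct}$ at time $t$. A single line of descent moves a distance $r$ by time $t$ with probability at most $Ce^{Ct-r}$. Recall also that $EN(t,x)\lesssim K$. Hence, if $c_K$ is small, the probability that one of the ancestral lines under consideration leaves $Q(0,kL/(4d))$ is exponentially small in $k$.

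Otherwise, let $B_{z_i}$ contain the ancestor at time $i\Theta$. For large $k$ we have $|z_i|_1\le i/2$. These blocks are not clean, so every $(z_i,i)$ has a witness by Lemma 6.2. The same first moment bound shows that a line through a prescribed sequence of blocks exists with probability at most
$$CKL^d\prod_{i=k-j+1}^k e^{C\Theta-L|z_i-z_{i-1}|_\infty}.\tag{6.9}$$
Combine (6.8) and (6.9) using $P(A\cap A')\le P(A)^{1/2}P(A')^{1/\Theta}$, and sum over the sequences of blocks. The result is at most
$$C_Kk^d\big(C(\Theta/L)^d\,\bar\varepsilon^{\,1/96}\big)^j.$$
Since $\Theta/L$ is polynomial in $K$, this is summable in $k$ when $K$ is large. Thus only finitely many $A_k$ occur. ∎

*Proof of Theorem 3.1.* Let $\eta^x$ consist of one type 1 individual at $x$ and $\lfloor BK\rfloor$ type 2 individuals at every site. We first show that takeover from $\eta^x$ has positive probability. Our estimates are uniform over translates of $m$, so we may take $x=0$.

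Let $\eta'$ equal $(\lfloor K/2\rfloor,0)$ on $B_0$ and $\eta^0$ elsewhere. By Lemma 6.3, takeover from $\eta'$ has probability at least $1/2$. So for small $t>0$, there is positive probability that takeover occurs and that no transition involving $B_0$ takes place in $[0,t]$.

Starting instead from $\eta^0$, a finite sequence of births, deaths and jumps inside $B_0$ turns $\eta^0|_{B_0}$ into $\eta'|_{B_0}$. With positive probability, the marks in $B_0$ produce exactly this sequence during $[0,t]$. These marks are independent of those outside $B_0$. The Markov property at time $t$ now shows that takeover from $\eta^0$ has positive probability.

A configuration with $N\le BK$ and a type 1 individual at $x$ dominates $\eta^x$. This proves the first assertion.

If there are infinitely many type 1 individuals, choose infinitely many occupied sites $x_j$ in one residue class modulo the periods of $m$. The events of takeover from $\eta^{x_j}$ are translates of a single event of positive probability. The marks are mixing under translations, so almost surely one of these events occurs. By monotonicity, type 1 then takes over in the original process. ∎
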